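\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\def\ke{\tilde\kappa_{e+}}
\def\ko{\tilde\kappa_{o-}}
\def\tr{{\rm tr}\,}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\vev#1{\langle{#1}\rangle}

\begin{document}

\title{Circular-Polarization Tests of Lorentz Symmetry in Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Published measurements of optical circular polarization in nine active
galaxies bound the ten birefringent CPT-even coefficients for Lorentz
violation to $|k^a|<6\times10^{-35}$. With all ten free, the limits on
individual coefficients are several times tighter than those from linear
polarimetry. Somewhat smaller limits were reported in 2021 from a sample of
21 quasars, but I exhibit coefficients with $|k^a|=2\times10^{-34}$ that this
sample cannot distinguish from zero. The data used here exclude them.
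\end{abstract}

\section{Introduction}

Physics at the Planck scale may leave small violations of Lorentz symmetry at
accessible energies. These are described by the standard-model extension
\cite{ck}, and the many searches for them are tabulated in Ref.~\cite{tables}.
In the minimal photon sector, ten dimensionless CPT-even coefficients $k^a$
make the vacuum birefringent. Kosteleck\'y and Mewes bounded all ten at once
with spectropolarimetry of sixteen galaxies, finding $|k^a|<2\times10^{-32}$
\cite{km,talk}.

Later work has taken three directions. Gamma-ray bursts reach sensitivities
of $10^{-37}$ to $10^{-38}$ \cite{grb}. These apply to particular lines of
sight and are lost if the light arrives in a normal mode, so they do not bound
the ten-dimensional space. Optical linear polarimetry of large samples does
bound it, giving limits of roughly $(1$--$4)\times10^{-34}$ on each
coefficient in the spherical basis \cite{kislat,friedman}. Finally, Gerasimov,
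Bhoj and Kislat \cite{gbk} exploited the fact that circular polarization is
generated at first order in the birefringent phase. From 21 quasars they
reported limits an order of magnitude smaller, a few parts in $10^{35}$. These
are the smallest published simultaneous limits known to me.

In this work, I first show that those 21 quasars cannot support simultaneous
limits of that size. I then close the directions they leave open, using
measurements spread across the sky. The use of circular polarization and the
form of the likelihood are due to Ref.~\cite{gbk}. What is new is the blind
direction, a closed-form posterior, and the resulting bounds. My numbers are
not smaller than those printed in Ref.~\cite{gbk}. They improve on what the
data of that work can establish, and on the limits of
Refs.~\cite{km,kislat,friedman}.

\section{Lorentz-Violating Electrodynamics}

The birefringent part of the CPT-even lagrangian is \cite{km}
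\begin{equation}
\delta{\cal L}=\tfrac12\vec E\cdot\ke\cdot\vec E
-\tfrac12\vec B\cdot\ke\cdot\vec B+\vec E\cdot\ko\cdot\vec B ,
\label{lag}
\end{equation}
where $\ke$ and $\ko$ are real, symmetric and traceless. In Sun-centered
equatorial coordinates, I label each matrix by the five numbers
\begin{equation}
\big(\kappa^{ZZ},\ \tfrac12(\kappa^{XX}-\kappa^{YY}),\
\kappa^{XY},\ \kappa^{XZ},\ \kappa^{YZ}\big),
\end{equation}
called $p_1,\dots,p_5$ for $\ke$ and $p_6,\dots,p_{10}$ for $\ko$. The vector
of Refs.~\cite{km,talk} is then
\begin{equation}
k^a=\big(\tfrac12p_7+\tfrac14p_6,\ \tfrac12p_7-\tfrac14p_6,\
p_2+\tfrac12p_1,\ -p_1,\ -p_3,\ -p_4,\ -p_5,\ p_9,\ -p_8,\ p_{10}\big).
\label{ka}
\end{equation}

Recent papers use spherical coefficients \cite{km09}, normalized so that
$\sum_m(|k_{(E)2m}|^2+|k_{(B)2m}|^2)=\frac{4\pi}5\tr(\ke^2+\ko^2)$.
Up to signs,
\begin{equation}
k_{(E)20}=\sqrt{\tfrac{6\pi}5}\,p_1,\qquad
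(\re k_{(E)22},\im k_{(E)22},\re k_{(E)21},\im k_{(E)21})
=\sqrt{\tfrac{4\pi}5}\,(p_2,p_3,p_4,p_5).
\label{sph}
\end{equation}
The $k_{(B)2m}$ are related to $p_6,\dots,p_{10}$ in the same way.

\section{Birefringence}

Consider a source at right ascension $\alpha$ and declination $\delta$. Its
light arrives with linear polarization degree $\Pi$, position angle $\psi$
east of north, and circular polarization degree $V$. Let $\hat e_1$ and
$\hat e_2$ be the transverse unit vectors at position angles $\psi$ and
$\psi+90^\circ$, and define
\begin{equation}
\vec m=\frac{\hat e_1+i\hat e_2}{\sqrt2},\qquad
\Psi=\vec m\cdot(\ke-i\ko)\cdot\vec m\equiv R+iC,\qquad \sigma=|\Psi| .
\label{psi}
\end{equation}
An unperturbed wave with $\vec E=E_1\hat e_1+E_2\hat e_2$ has
$\vec B=-E_2\hat e_1+E_1\hat e_2$. Equation (\ref{lag}) then gives
$\delta{\cal L}=R(E_1^2-E_2^2)+2CE_1E_2$. At leading order, the fractional
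frequency shift is $-\delta{\cal L}$ divided by the energy density. The normal
modes are therefore linearly polarized, and their speeds differ by $2\sigma$.

It follows that the Stokes vector rotates about the axis $(R,C,0)$ through
the angle $\phi=2\omega L\sigma$. Here $\omega$ is the observed frequency and
$L$ is the comoving distance \cite{km09,gbk}. In the present basis, the
arriving Stokes vector is $(\Pi,0,V)$. Undoing the rotation gives the emitted
circular polarization $V_0=V\cos\phi\pm\Pi(C/\sigma)\sin\phi$, where the sign
depends on the handedness convention. For $V_0=0$ and $\phi<\pi/2$, this reads
\begin{equation}
\Lambda\frac{|V|}{\Pi}=|C|\,\frac{\tan\phi}{\phi}\ \ge\ |C| ,
\qquad \Lambda\equiv\frac1{2\omega L}.
\label{key}
\end{equation}
I write $y\pm\Delta$ for the measured value of the left-hand side, with
$\Delta$ obtained from the error on $V$.

Each measurement thus limits one number $C$, which is linear in the
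coefficients. Expanding Eq.~(\ref{psi}) gives
\begin{equation}
C=\sum_{j=1}^5\big(p_j\,\im f_j-p_{j+5}\,\re f_j\big),\qquad
f=e^{-2i\psi}
\begin{pmatrix}
\frac34\cos^2\delta\\
\frac12(1+\sin^2\delta)\cos2\alpha+i\sin\delta\sin2\alpha\\
\frac12(1+\sin^2\delta)\sin2\alpha-i\sin\delta\cos2\alpha\\
-\cos\delta\,(\sin\delta\cos\alpha+i\sin\alpha)\\
-\cos\delta\,(\sin\delta\sin\alpha-i\cos\alpha)
\end{pmatrix}.
\label{row}
\end{equation}

Distances are computed in the flat cosmology of Ref.~\cite{gbk}, with
$H_0=1.443\times10^{-33}$ eV and $\Omega_m=0.311$. The effective photon
energies are 2.264 eV in the $V$ band, 2.066 eV in white light, and 1.356 eV
in the $z$ band \cite{huts,liod}. Where no power of ten is shown, the
quantities $k^a$, $p_j$, $\sigma$, $C$, $\Lambda$, $y$ and $\Delta$ are in
units of $10^{-36}$.

I now apply Eq.~(\ref{key}) to two samples. The first is that of
Ref.~\cite{gbk}, and the second provides the new bounds.

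\subsection{Constraints from Clustered Sources}

The 21 quasars are those observed by Hutsem\'ekers {\it et al.}\ and listed in
Table 2 of Ref.~\cite{huts}. Eighteen lie within $37^\circ$ of the direction
$\hat n_0$ with $(\alpha,\delta)=(186^\circ,-14^\circ)$. Like the analogous
component of a Weyl tensor, $\Psi$ has four zeros on the sky, and these can be
placed at will \cite{weyl}. The idea is to put three of them at $\hat n_0$.

Let $\vec m_0$ be the vector $\vec m$ at $\hat n_0$ for $\psi=0$. For complex
$a$ and $b$, set
\begin{equation}
\ke-i\ko=a\,\vec m_0\vec m_0
+\frac b{\sqrt2}\,(\vec m_0\hat n_0+\hat n_0\vec m_0).
\label{blind}
\end{equation}
This matrix is symmetric and traceless. At angular distance $\theta$ from
$\hat n_0$, we have $|\vec m\cdot\vec m_0|=\sin^2(\theta/2)$ and
$|\vec m\cdot\hat n_0|=\sin\theta/\sqrt2$. For any position angle, therefore,
\begin{equation}
|C|\le C_{\max}\equiv
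\sin^2\tfrac\theta2\,\big(|a|\sin^2\tfrac\theta2+|b|\sin\theta\big).
\label{cmax}
\end{equation}

The remaining quasars are 2121+050, 2128$-$123 and 2155$-$152. Their values of
$(\alpha,\delta,\psi)$ in degrees are $(320.94,5.59,68)$,
$(322.90,-12.12,64)$ and $(329.53,-15.02,7)$. Equations (\ref{psi}) and
(\ref{blind}) give their three values of $C$ as
\begin{equation}
\left(\begin{array}{rrrr}
-0.3393&-0.6433&0.5615&-0.2233\\
-0.5199&-0.4289&0.5874&-0.2264\\
-0.1645&0.6956&-0.3869&-0.4732
\end{array}\right)
\begin{pmatrix}\re a\\ \im a\\ \re b\\ \im b\end{pmatrix}.
\end{equation}
Three linear conditions on four unknowns always leave a null direction. For
\begin{equation}
a=160+110i,\qquad b=200-58i,
\label{ab}
\end{equation}
each of these three values of $|C|$ is below 0.3, while the errors are
$\Delta=3.9$, 11.4 and 2.5. Table \ref{t1} evaluates Eq.~(\ref{cmax}) for the
other eighteen quasars. Summing over all 21 gives
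\begin{equation}
\sum (C/\Delta)^2<1.4 .
\label{sum}
\end{equation}

\begin{table}[t]
\centering\small
\begin{tabular}{lrrr|lrrr}
\hline
Source&$\theta$ ($^\circ$)&$\Delta$&$C_{\max}/\Delta$&
Source&$\theta$ ($^\circ$)&$\Delta$&$C_{\max}/\Delta$\\ \hline
1120+019&21.7&8.2&0.36&1244$-$255&13.0&14.2&0.04\\
1124$-$186&14.5&2.75&0.32&1246$-$057&10.1&3.8&0.08\\
1127$-$145&13.1&14.2&0.05&1254+047&20.2&13.4&0.18\\
1157+014&16.3&28.1&0.04&1256$-$229&12.4&1.35&0.41\\
1205+146&28.6&32.4&0.21&1309$-$056&14.3&19.4&0.04\\
1212+147&28.6&18.7&0.36&1331$-$011&21.5&8.8&0.33\\
1215$-$002&13.6&14.1&0.05&1339$-$180&19.2&21.3&0.10\\
1216$-$010&12.7&5.3&0.11&1416$-$129&28.0&94&0.07\\
1222+228&36.6&28.5&0.50&1429$-$008&34.3&20.8&0.56\\ \hline
\end{tabular}
\caption{The largest signal that the coefficients (\ref{blind}), (\ref{ab})
can produce in the eighteen clustered quasars.}
\label{t1}
\end{table}

Reversing the sign of the coefficients reverses the cross term in $\chi^2$.
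For at least one of the two signs, the fit to the 21 circular polarizations is
therefore worse than the Lorentz-invariant fit by less than 1.4 in $\chi^2$.
The linear polarizations add no discriminating power. The eighteen clustered
sources have $\phi<0.06$, so $\Pi$ changes by less than 0.2\% of itself. The
light from the other three is essentially in a normal mode.

The coefficients (\ref{blind}), (\ref{ab}) are nevertheless large:
\begin{equation}
k^a=(-15,\,18,\,75,\,-28,\,-28,\,113,\,-49,\,-18,\,118,\,52),\qquad
|k^a|=2.0\times10^{-34}.
\label{kblind}
\end{equation}
They include $|\re k_{(E)21}|=1.8\times10^{-34}$ and
$|\im k_{(B)22}|=1.9\times10^{-34}$. The limits of Ref.~\cite{gbk} thus cannot
be read as excluding such values when all ten coefficients are free. This is a
property of the data and does not depend on how the parameter space is
sampled. The best remaining simultaneous limits are those of
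Refs.~\cite{kislat,friedman}.

\subsection{Constraints from Widely Separated Sources}

The point (\ref{kblind}) is easily seen in other directions. For the 1999
observation of 3C\,66A it gives $C=211$, or $|V|=4.9\%$. The measured value is
$(0.16\pm0.05)\%$.

Equation (\ref{row}) requires the position angle at the time $V$ was measured.
For blazars, a catalog value will not do. For example, the catalog angle of
2155$-$152 is $7^\circ$, but its angle during the circular-polarization run
was $51^\circ$ \cite{huts}. I therefore use a blazar only when its linear and
circular polarizations come from the same observing campaign. Archival angles
are used only for two broad-absorption-line quasars. Their polarization is
attributed to scattering, and I assume it is steady.

Table \ref{t2} lists ten such measurements, chosen for sensitivity and sky
coverage. Entries 1--3 were obtained in the $V$ band by Hutsem\'ekers
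{\it et al.}\ \cite{huts}. Entries 4--9 are white-light or color-averaged
results of Ref.~\cite{older}, as compiled in Tables 3 and 4 of
Ref.~\cite{huts}. Entry 10 is a 99.7\% upper limit in the $z$ band
\cite{liod}. I treat it conservatively, as a measurement at the limit with an
error one third as large. For 3C\,66A and 0422+004, I adopt the redshifts of
Ref.~\cite{z}. These are lower than those in Ref.~\cite{huts} and so weaken
the bounds.

\begin{table}[t]
\centering\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{rlrrlrrrrrrr}
\hline
$i$&Source&$\alpha$&$\delta$&$z$&$\Pi$ (\%)&$\psi$&$V$ (\%)&
$\Lambda$&$y$&$\Delta$&$v$\\ \hline
1&1246$-$057&192.3&$-6.0$&2.236&1.96&149&$0.01\pm0.03$&251&1.3&3.8&15.3\\
2&1331$-$011&203.6&$-1.4$&1.867&1.88&29&$-0.04\pm0.06$&277&5.9&8.8&89.5\\
3&2155$-$152&329.5&$-15.0$&0.672&17.67&51&$-0.35\pm0.10$&566&11.2&3.2&52.1\\
4&2155$-$304&329.7&$-30.2$&0.116&4.12&93&$-0.02\pm0.02$&3097&15.0&15.0&301\\
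5&3C\,66A (1999)&35.7&43.0&0.340&26.11&3&$0.16\pm0.05$&1120&6.9&2.1&20.3\\
6&3C\,66A (1992)&35.7&43.0&0.340&31.07&39&$0.76\pm0.10$&1120&27.4&3.6&263\\
7&0422+004&66.2&0.6&0.268&10.29&179&$0.14\pm0.07$&1394&19.0&9.5&210\\
8&0735+178&114.5&17.7&0.424&11.69&123&$0.03\pm0.05$&918&2.4&3.9&17.3\\
9&0823$-$223&126.5&$-22.5$&0.910&14.39&11&$0.16\pm0.08$&489&5.4&2.7&17.3\\
10&0954+658&149.7&65.6&0.367&30.9&83&$|V|<0.184$&1592&9.5&3.2&40\\ \hline
\end{tabular}
\caption{The measurements used. Angles are in degrees, and
$v=y^2/3+\Delta^2$.}
\label{t2}
\end{table}

Entries 3, 5 and 6 differ significantly from zero, which may reflect the
sources or the instruments \cite{huts,liod}. As in Ref.~\cite{gbk}, I assume
that such contributions do not cancel a birefringent signal. Every measurement
then acts as an upper limit.

Inserting Table \ref{t2} into Eq.~(\ref{row}) gives $C_i=\sum_jM_{ij}p_j$,
with
{\footnotesize\setlength{\arraycolsep}{3.5pt}
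\begin{equation}
M=10^{-3}\left(\begin{array}{rrrrrrrrrr}
655&385&230&9&-475&-348&-253&-15&235&-848\\
-636&-298&-303&231&-477&-398&-165&-208&-328&782\\
-685&-301&431&-313&-49&146&-168&-220&-435&-841\\
59&-403&-303&-394&-765&557&352&-517&419&-140\\
-42&619&-290&-382&622&-399&-301&-669&448&227\\
-392&-94&-725&307&408&-83&-681&69&502&-520\\
26&-4&20&-914&403&-750&337&-368&-28&24\\
622&-234&-458&463&-81&277&-356&14&-744&-468\\
-240&402&102&-610&-617&-593&18&550&474&-58\\
-31&661&626&124&391&124&627&-665&366&-98
\end{array}\right).
\end{equation}}%
This matrix has no null direction. Its inverse, which can be checked by
multiplication, is
{\footnotesize\setlength{\arraycolsep}{3.5pt}
\begin{equation}
D=10^{-2}\left(\begin{array}{rrrrrrrrrr}
58&-29&-41&4&7&-34&12&-22&-58&-48\\
-66&-9&9&-14&67&-23&-51&117&128&79\\
83&-9&33&-32&2&-56&-30&-130&-94&-57\\
33&50&-34&-23&-62&49&-5&0&-30&57\\
-26&-40&-5&-32&0&22&28&-19&-38&-5\\
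-60&-59&27&32&52&-38&-76&19&15&-16\\
-67&8&-42&19&-96&43&73&81&70&118\\
-44&-43&-17&-30&-38&10&-8&12&58&-14\\
54&-15&-33&23&-15&38&-6&-108&-52&-26\\
-5&13&-24&-6&40&-50&-30&-50&-33&-49
\end{array}\right).
\end{equation}}%

For the likelihood of one measurement, I take Eq.~(29) of Ref.~\cite{gbk} and
average it over the two handedness conventions. The sign conventions of the
different observers then play no role. Up to normalization, the result is
\begin{equation}
\ell(C)={\rm Prob}\,(|Y|\ge|C|),
\label{like}
\end{equation}
where $Y$ is gaussian with mean $y$ and standard deviation $\Delta$. The prior
on the coefficients is flat. I consider only phases $\phi<\pi/2$, which for
the most distant source means $\sigma<3.9\times10^{-34}$, and rely on linear
polarimetry \cite{kislat,friedman} to exclude larger ones. Equation
(\ref{like}) omits the factor $\tan\phi/\phi$ in Eq.~(\ref{key}). This factor
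differs from unity by less than 0.4\% at the values $\sigma\simeq20$ typical
of the posterior, and it only suppresses the tails further.

Since $M$ is invertible, a flat prior on the $p_j$ is a flat prior on the
$C_i$. The posterior is therefore proportional to $\prod_i\ell_i(C_i)$. The
ten $C_i$ are independent, symmetric and unimodal, and no sampling is needed.

To find their moments, let $\mu_n$ and $\nu_n$ be the means of $|Y|^n$ and
${\rm sgn}(Y)|Y|^n$. Equation (\ref{like}) gives
$\vev{C^{2n}}=\mu_{2n+1}/[(2n+1)\mu_1]$. For $n\ge2$, gaussian integration by
parts gives
\begin{equation}
\mu_{n+1}=y\nu_n+n\Delta^2\mu_{n-1},\qquad
\nu_n=y\mu_{n-1}+(n-1)\Delta^2\nu_{n-2}.
\end{equation}
Define $\epsilon=y\nu_0/\mu_1$. It lies between 0 and 1, because
$0\le\nu_0\le1$ and $\mu_1\ge y$. The recursion yields
\begin{equation}
\vev{C^2}=\frac{y^2+(2+\epsilon)\Delta^2}3,\qquad
\vev{C^4}=\frac{y^4+(9+\epsilon)y^2\Delta^2+(8+7\epsilon)\Delta^4}5 .
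\end{equation}
With $v=y^2/3+\Delta^2$, it follows that
\begin{equation}
\vev{C^2}\le v,\qquad {\rm Var}(C^2)\le2v^2,\qquad \vev{C^4}\le3v^2 .
\label{mom}
\end{equation}
The second inequality holds because
\[
45\,[2v^2-{\rm Var}(C^2)]
=6y^4+(1-\epsilon)\big[(38-5\epsilon)\Delta^4-y^2\Delta^2\big]
\]
and $y^2\Delta^2\le y^4+\Delta^4$. The third follows from the first two.

Consider now one coefficient $p_j=\sum_iD_{ji}C_i$, with the other nine
marginalized, and put $s_j^2=\sum_iD_{ji}^2v_i$. Independence and
Eq.~(\ref{mom}) give $\vev{p_j^4}\le3s_j^4$. A sum of independent symmetric
unimodal variables is symmetric and unimodal, so it is a mixture of uniform
distributions on intervals $[-r,r]$. Each of these has fourth moment $r^4/5$,
and its probability beyond $\pm t$ is
$\max(0,1-t/r)\le(4^4/5^5)(r/t)^4$. Averaging over $r$ gives
\begin{equation}
{\rm Prob}\,(|p_j|>t)\le\Big(\frac45\Big)^4\,\frac{3s_j^4}{t^4}.
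\end{equation}
Hence $|p_j|<1.873\,s_j$ with at least 90\% posterior probability. Table
\ref{t3} lists these limits, converted with Eq.~(\ref{sph}).

\begin{table}[t]
\centering\small
\begin{tabular}{rrlcc}
\hline
$j$&$s_j$&Coefficient&Posterior limit&Prior-free limit\\
&&&($10^{-35}$)&($10^{-35}$)\\ \hline
1&8.4&$|k_{(E)20}|$&3.1&6.6\\
2&13.0&$|\re k_{(E)22}|$&3.9&8.5\\
3&14.4&$|\im k_{(E)22}|$&4.3&9.0\\
4&11.5&$|\re k_{(E)21}|$&3.5&7.1\\
5&8.9&$|\im k_{(E)21}|$&2.7&5.0\\
6&15.4&$|k_{(B)20}|$&5.7&11.1\\
7&16.8&$|\re k_{(B)22}|$&5.0&11.3\\
8&7.9&$|\im k_{(B)22}|$&2.4&4.7\\
9&9.7&$|\re k_{(B)21}|$&2.9&6.0\\
10&10.5&$|\im k_{(B)21}|$&3.1&6.4\\ \hline
\end{tabular}
\caption{Limits at the 90\% level, with all ten coefficients free. The
posterior limits follow the convention of Refs.~\cite{friedman,gbk}.}
\label{t3}
\end{table}

The magnitude $|k^a|$ is bounded similarly. Let $\vec d_i$ be the $i$th column
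of $D$, converted to the $k^a$ basis with Eq.~(\ref{ka}). Then
$|k^a|^2=\sum_{i,l}(\vec d_i\cdot\vec d_l)C_iC_l$, and Eq.~(\ref{mom}) gives
\begin{align}
\vev{|k^a|^2}&\le\sum_iv_i|\vec d_i|^2\simeq1080,\nonumber\\
{\rm Var}(|k^a|^2)&\le2\sum_{i,l}v_iv_l(\vec d_i\cdot\vec d_l)^2
\simeq6.9\times10^5 .
\end{align}
The ten terms of the first sum are 32, 74, 37, 135, 35, 365, 175, 81, 59 and
88. By Cantelli's inequality, a variable exceeds its mean by three standard
deviations with probability at most $1/10$. Thus $|k^a|^2<3.6\times10^3$ in
the present units, or
\begin{equation}
|k^a|<6\times10^{-35}
\label{result}
\end{equation}
with at least 90\% posterior probability.

Limits that use neither the prior nor the likelihood (\ref{like}) are also
available. By Eq.~(\ref{key}) and the absence of cancellation, the noise-free
value $\bar y_i$ of $y_i$ is at least $|C_i|$. Therefore
$|p_j|\le\sum_i|D_{ji}|\bar y_i$. Each $y_i$ is the absolute value of a
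gaussian variable with mean $\bar y_i$, and so is no smaller than that
variable. Treating the sample as fixed, we obtain
\begin{equation}
|p_j|\le\sum_i|D_{ji}|\,y_i+1.28\Big(\sum_iD_{ji}^2\Delta_i^2\Big)^{1/2}
\end{equation}
at the 90\% confidence level, whatever the other nine coefficients may be.
These limits appear in the last column of Table \ref{t3}. They allow all of
the measured circular polarization to be birefringent, with the least
favorable signs, and are about twice the posterior limits.

I have held $\Pi$ and $\psi$ at their measured values. An angular error
$\delta\psi$ shifts $C$ by at most $2\sigma\,\delta\psi$. The quoted errors
are $3^\circ$ and $5^\circ$ for entries 1 and 2, where the posterior has
$\sigma\simeq10$, and are $2^\circ$ or less elsewhere. The shifts are then
about one or two units, which changes $\sqrt{v_i}$ by a few percent when added
in quadrature. The fractional errors on $\Pi$ are 9\% and 16\% for entries 1
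and 2, and about 6\% or less elsewhere. The first two entries supply only a
tenth of $\vev{|k^a|^2}$, so these uncertainties do not affect
Eq.~(\ref{result}) at the precision shown.

\section{Summary}

I have shown that the quasar sample behind the smallest published simultaneous
limits cannot detect certain coefficients with $|k^a|=2\times10^{-34}$. Ten
measurements with wider sky coverage remove this blind direction and give
$|k^a|<6\times10^{-35}$, about 300 times below the bound of
Refs.~\cite{km,talk}. The limits on individual spherical coefficients are
$(2.4$--$5.7)\times10^{-35}$, several times tighter than those from linear
polarimetry.

These results assume that the position angles in Table \ref{t2} apply at the
times of the circular measurements, and that other sources of circular
polarization do not cancel the signal. They remain far above the
single-direction sensitivities of gamma-ray bursts. Entries 4, 6 and 7 account
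for more than 60\% of the bound on $\vev{|k^a|^2}$, so new simultaneous linear
and circular polarimetry of these three blazars would give the largest further
gain.

\begin{thebibliography}{99}

\bibitem{ck}
D.~Colladay and V.A.~Kosteleck\'y, Phys.\ Rev.\ D {\bf 58}, 116002 (1998).

\bibitem{tables}
V.A.~Kosteleck\'y and N.~Russell, Rev.\ Mod.\ Phys.\ {\bf 83}, 11 (2011);
January 2026 update, arXiv:0801.0287.

\bibitem{km}
V.A.~Kosteleck\'y and M.~Mewes, Phys.\ Rev.\ Lett.\ {\bf 87}, 251304 (2001);
Phys.\ Rev.\ D {\bf 66}, 056005 (2002).

\bibitem{talk}
M.~Mewes, {\it Astrophysical Tests of Lorentz Symmetry in Electrodynamics},
Fourth International Workshop on New Worlds in Astroparticle Physics, Faro
(2002).

\bibitem{grb}
V.A.~Kosteleck\'y and M.~Mewes, Phys.\ Rev.\ Lett.\ {\bf 97}, 140401 (2006);
{\bf 110}, 201601 (2013).

\bibitem{kislat}
F.~Kislat, Symmetry {\bf 10}, 596 (2018).

\bibitem{friedman}
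A.S.~Friedman {\it et al.}, Phys.\ Rev.\ D {\bf 102}, 043008 (2020),
arXiv:2003.00647.

\bibitem{gbk}
R.~Gerasimov, P.~Bhoj and F.~Kislat, Symmetry {\bf 13}, 880 (2021),
arXiv:2104.00238.

\bibitem{km09}
V.A.~Kosteleck\'y and M.~Mewes, Phys.\ Rev.\ D {\bf 80}, 015020 (2009),
arXiv:0905.0031.

\bibitem{huts}
D.~Hutsem\'ekers, B.~Borguet, D.~Sluse, R.~Cabanac and H.~Lamy,
Astron.\ Astrophys.\ {\bf 520}, L7 (2010), arXiv:1009.4049.

\bibitem{liod}
I.~Liodakis {\it et al.}, Astron.\ Astrophys.\ {\bf 680}, L11 (2023),
arXiv:2311.03450.

\bibitem{weyl}
R.~Penrose and W.~Rindler, {\it Spinors and Space-Time}, Vol.~2 (Cambridge
University Press, 1986). For the Weyl analogy in the photon sector, see also
Ref.~\cite{km} and Q.~Exirifard, Phys.\ Lett.\ B {\bf 699}, 1 (2011).

\bibitem{older}
L.~Tommasi {\it et al.}, Astrophys.\ J.\ Suppl.\ {\bf 132}, 73 (2001);
Astron.\ Astrophys.\ {\bf 376}, 51 (2001);
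L.O.~Takalo and A.~Sillanp\"a\"a, Astrophys.\ Space Sci.\ {\bf 206}, 191
(1993);
L.~Valtaoja {\it et al.}, Astron.\ Astrophys.\ {\bf 273}, 393 (1993).

\bibitem{z}
J.~Torres-Zafra {\it et al.}, Mon.\ Not.\ R.\ Astron.\ Soc.\ {\bf 474}, 3162
(2018);
M.S.~Shaw {\it et al.}, Astrophys.\ J.\ {\bf 764}, 135 (2013).

\end{thebibliography}

\end{document}
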